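\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Uniform Density Theorem for the Positivity Set\\ of a Recurrence Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta(x)$ be the proportion of positive terms among the first $x$ terms of a real linear
recurrence sequence of order $h$. Bell and Gerhold proved that $\delta(x)$ converges. We prove that
$\sum_{j=1}^J|\delta(x_j)-\delta(x_{j-1})|\le Ch\log(J+1)$ for all $x_0\le\dots\le x_J$, where $C$ is an absolute constant.
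Nothing is assumed about the coefficients, the roots or the initial values. For $J\ge h^2$ the bound is optimal
in both $h$ and $J$. As a consequence, the positivity set has a density over every ordered field.
\end{abstract}

\section{Introduction and Main Results}

By a \emph{recurrence sequence of order at most $h$} we mean a solution $(f_n)_{n\ge0}$ of
\[
  f_{n+h}=c_1f_{n+h-1}+\dots+c_hf_n,\qquad n\ge0 .
\]
Coefficients and initial values are real unless we say otherwise. According to the Skolem--Mahler--Lech theorem,
the zeros of such a sequence form finitely many points and arithmetic progressions, and Schmidt~\cite{Sch} showed
that the number of these can be bounded in terms of $h$ alone. For the positivity set, the counterpart of the
Skolem--Mahler--Lech theorem is due to Bell and Gerhold~\cite[Theorem~1]{BG}: the proportion
\[
  \delta_f(x):=x^{-1}\,\sharp\{0\le n<x: f_n>0\},\qquad x=1,2,\dots,
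\]
has a limit. Our aim is a counterpart of Schmidt's theorem.

Kelmendi~\cite{Kel} showed that for rational sequences one can approximate the limit and decide whether it is $0$ or $1$.
A recent preprint~\cite{Pos} decides positivity of integer sequences with simple roots.
These results use the arithmetic of the given sequence, and we know of no earlier estimate for the convergence of
$\delta_f$ that depends only on the order. The sequences $n-N$ show that there is no uniform \emph{rate} of convergence,
and $(-1)^n$ shows that the total variation of $\delta_f$ may be infinite. What can be bounded is the variation in $J$ steps.

\begin{theorem}\label{thm:main}
  There is an absolute constant $C$ such that, for every recurrence sequence $(f_n)$ of order at most $h$
  and all integers $1\le x_0\le x_1\le\dots\le x_J$,
  \begin{equation}\label{eq:main}
    \sum_{j=1}^J|\delta_f(x_j)-\delta_f(x_{j-1})|\le C\,h\log(J+1).
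  \end{equation}
\end{theorem}

We say that $\delta_f$ has $N$ \emph{fluctuations of size $\varepsilon$} if there are
$x_1<x_1'\le x_2<\dots\le x_N<x_N'$ with $|\delta_f(x_j')-\delta_f(x_j)|\ge\varepsilon$ for all $j$.
In this case \eqref{eq:main} gives $N\varepsilon\le Ch\log 2N$, whence
\begin{equation}\label{eq:fluct}
  N=O\Bigl(\frac h\varepsilon\log\frac{2h}{\varepsilon}\Bigr).
\end{equation}
The theorem of Bell and Gerhold is equivalent to the finiteness of the number of fluctuations for each $f$ and $\varepsilon$.
Fluctuation inequalities are familiar in ergodic theory~\cite{JKRW}, where they hold on average over the starting point.
Here the bound holds for every orbit.

Sections~\ref{se:sums}--\ref{se:proof} contain the proof. In Section~\ref{se:sharp} we show that neither the factor $h$
nor the logarithm can be reduced.

\begin{theorem}\label{thm:sharp}
  There is an absolute constant $c>0$ with the following properties for all $h\ge2$.
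  For $J\ge2$, the sum in \eqref{eq:main} can be at least $c\,h\log(1+J/h)$. For $0<\varepsilon\le1/12$, the number of
  fluctuations of size $\varepsilon$ can be at least $c\,(h/\varepsilon)\log(1/\varepsilon)$.
\end{theorem}

Thus, for any fixed $a>0$, the bound \eqref{eq:main} has the right order of magnitude throughout $J\ge h^{1+a}$, and
\eqref{eq:fluct} throughout $\varepsilon\le\min(h^{-a},1/12)$.
Section~\ref{se:fields} carries Theorem~\ref{thm:main} over to ordered fields and to semialgebraic conditions.

Like Bell and Gerhold, we compare the sequence with a function on a torus. Their torus reflects the exact relations
among the roots. In a uniform statement approximate relations matter too, so the torus and the dominating roots
change with $x$. We show that they change only $O(h)$ times. Between two changes, the variation of $\delta_f$ is controlled by the
zeros of a slowly oscillating function, of which there are fewer than $h$. This leads to the bound $O(h\log J+h^2)$.
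Most of the work goes into removing the term $h^2$. For this we introduce a growth index that rises with each zero, and we
prove that its losses at all the changes add up to $O(h\log h)$.

\section{Exponential Sums}\label{se:sums}

Notation: Constants implied by $O$ and $\ll$, and those called $C$, are absolute. Lebesgue measure is written $|E|$, tori carry
their Haar probability measure, and derivatives of convex functions are right derivatives.
An \emph{exponential sum of length at most $k$} is a function $y(t)=\sum c_\alpha e^{\alpha t}$ with at most $k$
complex \emph{exponents} $\alpha$. It is called real if it is real on $\mathbb R$. We put $\partial=\mathrm d/\mathrm dt$ and
\[
  \|y\|_T:=\max_{0\le t\le T}|y(t)|,\qquad M(y,r):=\max_{\tau\in\mathbb C,\,|\tau|\le r}|y(\tau)|,
\]
and for real $y$ we put $A_y(x):=x^{-1}|\{t\in[0,x]:y(t)>0\}|$.

The Tur\'an--Nazarov inequality~\cite{Naz} states that, for $y$ of length at most $k$, an interval $I$ and a
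set $E\subseteq I$ of positive measure,
\begin{equation}\label{eq:TN}
  \sup_I|y|\le e^{|I|\max|\re\alpha|}\bigl(C|I|/|E|\bigr)^{k-1}\sup_E|y| .
\end{equation}
If $y\not\equiv0$ and all $|\re\alpha|\le1/T$, it follows that
\begin{align}
  |\{t\in[0,T]:|y(t)|\le e^{-s}\|y\|_T\}|&\ll Te^{-s/k}, && s\ge0,\label{eq:tail}\\
  \int_E\log\frac{\|y\|_T}{|y(t)|}\dd t&\ll k|E|\log\frac{2T}{|E|}, && E\subseteq[0,T].\label{eq:logint}
\end{align}
The next lemma collects facts of a classical kind; compare~\cite{Pol} for (a) and~\cite{Naz} for the others.

\begin{lemma}\label{le:sums}
  Let $y\not\equiv0$ have length at most $k$. The conditions on $\alpha$ below refer to all exponents of $y$.
  \begin{enumerate}
  \item[(a)] If $y$ is real and $|\im\alpha|\le1/r$, then $y$ has fewer than $k$ zeros in any interval of length $r$.
  \item[(b)] If $|\alpha|\le1/r$, then the convex function $\log M(y,e^x)$ has slope $O(k)$ for $e^x\le er$, and $M(y',r)\ll kM(y,r)/r$.
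  \item[(c)] If $|\alpha|\le B$, then $\log^+|y'/(By)|$ has mean $O(\log2k)$ on every real interval of length at least $1/B$.
  \item[(d)] Let $t\le T$ and $|\re\alpha|\le1/t$, and suppose that $|\re\alpha|\notin(1/T,2/T)$. If $y^\flat$ is the sum of the terms with
  $|\re\alpha|\le1/T$, then $\|y^\flat\|_T\le(CkT/t)^{2k}\|y\|_t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Count zeros with multiplicity. By Rolle's theorem, $\partial-\sigma$ with real $\sigma$ lowers their number by at most one.
  For $|\nu|\le1/r$, some translate $v$ of $\cos\nu t$ is positive on the interval, and
  $(\partial^2+\nu^2)u=v^{-1}(v^2(u/v)')'$. So $(\partial-\sigma)^2+\nu^2$ lowers the number by at most two.
  Use these operators to remove all terms but one real term, which has no zero, or one conjugate pair, which has at most one.

  (b) Applying \eqref{eq:TN} on rays gives $M(y,9r)\le C^kM(y,r)$, which bounds the slope.
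  Hence $M(y,r+r/k)\ll M(y,r)$, and Cauchy's estimate applies.

  (c) We may take $B=1$ and the interval $[0,1]$. Choose $|\tau_0|\le1$ with $|y(\tau_0)|=M(y,1)$. Then $|y|\le C^k|y(\tau_0)|$ on
  $|\tau-\tau_0|\le8$. By Jensen's formula there are $O(k)$ zeros $\zeta$ with $|\zeta-\tau_0|\le4$, and by Landau's
  lemma~\cite[\S3.9]{Tit} we have $y'/y=\sum_\zeta(\tau-\zeta)^{-1}+O(k)$ on $|\tau-\tau_0|\le2$. Thus $\int_0^1|y'/y|^{1/2}\ll k$,
  and the claim follows from the concavity of the logarithm.

  (d) Put $s=t/(2k)$ and $d=s/(2T)$. The nodes $e^{\alpha s}$ have modulus at most $2$, and those that belong to $y^\flat$ have distance
  at least $d$ from the others. Let $\sum_{l<k}\pi_lX^l$ interpolate the value $1$ at the former nodes and $0$ at the latter.
  Its divided differences of order $j$ are integrals $\frac1{2\pi\mathrm i}\oint\prod_{l=0}^j(\zeta-\zeta_l)^{-1}\dd\zeta$, where the $\zeta_l$ are
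  nodes and the contour bounds the union of the discs of radius $d/2$ around the former nodes. They are therefore at most $k(2/d)^j$ in modulus,
  and Newton's formula gives $\sum|\pi_l|\le(CkT/t)^k$. The identity $y^\flat(x)=\sum\pi_l\,y(x+ls)$ now bounds $\|y^\flat\|_{t/2}$,
  and \eqref{eq:TN} extends the bound to $[0,T]$.
\end{proof}

We will prove the following continuous form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cont}
  If $f$ is a real exponential sum of length at most $h$ and $0<x_0\le\dots\le x_J$, then
  $\sum_{j=1}^J|A_f(x_j)-A_f(x_{j-1})|\ll h\log(J+1)$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
  The sum in \eqref{eq:main} is at most $J$, so let $J>h$. Only the terms with $n<x_J$ matter. Subtracting a small positive constant
  makes them nonzero without changing which of them are positive, and raises the order by at most one. After a small change of the
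  recurrence coefficients we may thus assume $f_n=\sum_{j=1}^{h+1}a_j\gamma_j^n$ with distinct $\gamma_j\ne0$.
  By Dirichlet's theorem there is a positive integer $q\le J^{3(h+1)}$ with $|\arg\gamma_j^q|\le2\pi J^{-3}$ for all $j$.
  Taking principal logarithms of the $\gamma_j^q$, we get $f_{qn+r}=y_r(n)$ for $0\le r<q$, where $y_r$ is a real exponential sum
  of length at most $h+1$ with $|\im\alpha|\le2\pi J^{-3}$. By Lemma~\ref{le:sums}(a), the set $\{t\in[0,X]:y_r(t)>0\}$ consists of
  $O(h(1+XJ^{-3}))$ intervals. Hence
  \[
    \delta_f(x)=\frac1q\sum_{r=0}^{q-1}A_{y_r}(x/q)+O(hJ^{-3}),\qquad x\ge qJ^3,
  \]
  and Theorem~\ref{thm:cont} takes care of this range. Since $|\delta_f(x+1)-\delta_f(x)|\le1/(x+1)$, the total variation
  of $\delta_f$ on $[1,qJ^3]$ is at most $\log(qJ^3)\ll h\log J$.
\end{proof}

In proving Theorem~\ref{thm:cont} we may assume $J\ge h\ge2$. Until the end of Section~\ref{se:proof} we put
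\[
  R:=J^{C_0},\qquad L:=\log R,
\]
where $C_0\ge100$ is a sufficiently large absolute constant. No implied constant depends on $C_0$, except in the final estimate $L\ll\log J$.

\section{The Growth Index}\label{se:index}

The goal of this section is to measure the exponent $D$ for which a function behaves like $t^D$, and to show that this
exponent cannot fall by much. We start from a standard consequence of potential theory.

\begin{lemma}\label{le:cartan}
  There is an absolute constant $C_*\ge1$ with the following property. Let $G\not\equiv0$ be entire, $\varphi(s)=\log M(G,e^s)$ and
  $\Delta=\varphi'(x+2)-\varphi'(x-1)$. Then $G$ has at most $C_*\Delta$ zeros in $[e^x,e^{x+1}]$, and
  \[
    \int_x^{x+1}\bigl(\varphi(s)-\log|G(e^s)|\bigr)\dd s\le C_*\Delta .
  \]
\end{lemma}
\begin{proof}
  Let $l$ be the tangent of the convex function $\varphi$ at $x$. On the strip $x-1<\re\zeta<x+2$ the function
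  $v(\zeta)=l(\re\zeta)+2\Delta-\log|G(e^\zeta)|$ is superharmonic, and $v(\zeta)\ge\varphi(\re\zeta)-\log|G(e^\zeta)|\ge0$.
  It equals $2\Delta$ at some $\zeta_0$ with $\re\zeta_0=x$ and $|\im\zeta_0|\le\pi$.
  Write $v$ as the sum of a nonnegative harmonic function and the Green functions of the zeros of $G(e^\zeta)$.
  For each summand, the integral over $[x,x+1]$ is at most a constant times the value at $\zeta_0$. Indeed, fix a compact rectangle
  in the strip whose interior contains $[x,x+1]+\mathrm i[-\pi,\pi]$. If the summand has no pole there, use Harnack's inequality.
  If it has, the integral is $\ll1$ and the value at $\zeta_0$ is $\gg1$. The last observation also bounds the number of zeros.
\end{proof}

Put $\beta=1/(100C_*)$, and let $C_0$ be so large that $e^{-\beta L/8}\le1/h$. Define a probability density, supported in $[-3L/4,-L/4]$, by
\[
  \omega(x):=c_\omega\Bigl(\min\bigl\{1,e^{-\beta(|x+L/2|-L/8)}\bigr\}-e^{-\beta L/8}\Bigr)^+ .
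\]
Here $c_\omega\le8/L$. Both $\sum_{m\in\mathbb Z}\sup_{[m,m+1]}|\omega'|$ and the total variation of $\omega'$ are $O(1/L)$.
The \emph{index} of a function $Y$ at time $T$ is
\[
  \ind_T Y:=-\int\log|Y(Te^x)|\,\omega'(x)\dd x .
\]
It depends only on the values of $Y$ on $[T/R,T]$, and $\ind_T(ct^D)=D$.

\begin{lemma}\label{le:index}
  Let $k\ge1$, and let $\Psi$ be convex on $\mathbb R$ with $0\le\Psi'\ll h$ on $[-L,0]$. Suppose that
  \begin{equation}\label{eq:approx}
    \int_m^{m+1}\bigl|\log|Y(Te^x)|-\Psi(x)\bigr|\dd x\le C_*\bigl(\Psi'(m+2)-\Psi'(m-1)\bigr)+O(kL)
  \end{equation}
  for all integers $m\in[1-L,-2]$. Then $\Psi'(-L)-O(k)\le\ind_TY\le\Psi'(0)+O(k)$.
\end{lemma}
\begin{proof}
  With $\Omega(x)=\int_{-\infty}^x\omega$ and Stieltjes integrals over $(-L,0]$, we have
  \begin{equation}\label{eq:parts}
    -\int\Psi\omega'=\Psi'(-L)+\int(1-\Omega)\dd\Psi'=\Psi'(0)-\int\Omega\dd\Psi'.
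  \end{equation}
  Put $\epsilon=c_\omega e^{-\beta L/8}\le1/h$. Then $|\omega'|\le\beta(\omega+\epsilon)$, so $\log(\omega+\epsilon)$ is $1$-Lipschitz.
  Comparing $\omega(s)+\epsilon$ with the integrals of $\omega+\epsilon$ over $[x-1,x]$ and $[x,x+1]$, we find
  \[
    |\omega'(s)|\le e^3\beta\bigl(\min\{\Omega(x),1-\Omega(x)\}+1/h\bigr),\qquad|s-x|\le2 .
  \]
  Multiply \eqref{eq:approx} by $\sup_{[m,m+1]}|\omega'|$ and sum over $m$. As $3e^3\beta C_*\le1$, the index differs from \eqref{eq:parts} by at most
  $\int\min\{\Omega,1-\Omega\}\dd\Psi'+O(k)$.
\end{proof}

For a sum with very small exponents, the index is essentially increasing in $T$, by Lemmas~\ref{le:cartan} and~\ref{le:index}.
We now show that $k$ further terms, with arbitrary imaginary parts, cause a loss of only $O(k)$, however large $h$ is.

\begin{proposition}\label{pr:loss}
  Let $1\le k\le6h$ and $b\ge R^2a>0$. Let $g$ be an exponential sum of length at most $h$ with exponents of modulus at most $1/b$.
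  Let $w_0,\dots,w_m$ have length at most $k$. Suppose that each of their exponents satisfies $|\re\alpha|\le1/a$, and either
  $|\re\alpha|\le1/b$ or $|\re\alpha|>R^2/b$. Let $\flat$ denote the deletion of the terms of the second kind, and put
  \[
    Y_a:=\max\{|g+w_0|,|w_1|,\dots,|w_m|\},\quad Y_b:=\max\{|g+w_0^\flat|,|w_1^\flat|,\dots,|w_m^\flat|\}.
  \]
  If neither vanishes identically, then $\ind_aY_a\le\ind_bY_b+O(k)$.
\end{proposition}
\begin{proof}
  By moving terms from $g$ to $w_0$ we may assume that the two have no common exponent. If $g\equiv0$, then \eqref{eq:logint} gives
  \eqref{eq:approx} with constant $\Psi$ for both functions, and both indices are $O(k)$. So let $g\not\equiv0$.
  Let $Q$ be the set of exponents of $w_0$, and put
  \[
    G:=\prod_{\alpha\in Q}(\partial-\alpha)\,g\not\equiv0,\qquad\Phi(t):=M(G,t),\qquad
    \rho(T):=\prod_{\alpha\in Q}\min\{T,1/|\alpha|\}.
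  \]

  \emph{Step 1.} For $T\in[a,b]$ let $Q_T=\{\alpha\in Q:|\alpha|\le R^2/T\}$. We construct an exponential sum $y_T$ such that
  $y_T-g$ has its exponents in $Q_T$ and
  \begin{equation}\label{eq:yT}
    \|y_T\|_t\le R^{O(k)}\rho(T)\Phi(t)
  \end{equation}
  for $t=T$. If $T\in\{a,b\}$, this will hold for all $t\in[T/R,T]$.

  Put $G_1=\prod_{\alpha\in Q_T}(\partial-\alpha)g$. For $\alpha\in Q\setminus Q_T$ and $t\in[T/R,T]$ we have $|\alpha|\ge R/t$, so
  Lemma~\ref{le:sums}(b) yields $M(G_1,t)\le\Phi(t)\prod_{\alpha\in Q\setminus Q_T}2/|\alpha|$. We obtain $y_T$ from $G_1$ by inverting the operators
  $\partial-\alpha$, $\alpha\in Q_T$, in turn. We use $u\mapsto\int_0^te^{\alpha(t-s)}u(s)\dd s$ if $\re\alpha\le1/T$, and the same integral
  with lower limit $T$ otherwise. Each inversion multiplies $\|\cdot\|_T$ by at most $eT\le eR^2\min\{T,1/|\alpha|\}$.
  The first type does so for every $\|\cdot\|_t$ with $t\le T$, and it is the only type that occurs for $T\in\{a,b\}$.

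  \emph{Step 2.} In this step and the next, either $T=a$ and $y=g+w_0$, or $T=b$ and $y=g+w_0^\flat$. We claim that
  \begin{equation}\label{eq:peel}
    \int_s^{es}\log^+\frac{\rho(T)|G(t)|}{|y(t)|}\,\frac{\mathrm dt}t\ll kL,\qquad[s,es]\subseteq[T/R,T].
  \end{equation}
  Following the method of~\cite{Naz}, we pass from $y$ to $G$ by applying the operators $\partial-\alpha$ one at a time, in order of decreasing $|\alpha|$.
  When $\partial-\alpha$ is applied to a sum $u$, the exponents of $u$ have modulus at most $B=\max\{|\alpha|,R/T\}$.
  By Lemma~\ref{le:sums}(c), $\log^+|(\partial-\alpha)u/(Bu)|$ has mean $O(L)$ on $[s,es]$. Since $B\min\{T,1/|\alpha|\}\le R$, summation gives \eqref{eq:peel}.

  \emph{Step 3.} The sum $u_T:=y-y_T$ has its exponents in $Q$, and their real parts have modulus at most $1/T$. Put
  \[
    \psi_a:=\max\{\|u_a\|_a,\|w_1\|_a,\dots,\|w_m\|_a\},\quad\psi_b:=\max\{\|u_b\|_b,\|w_1^\flat\|_b,\dots,\|w_m^\flat\|_b\}.
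  \]
  We claim that, for any sufficiently large constant $C_T$, the function $Y_T$ satisfies \eqref{eq:approx} with
  \[
    \Psi_T(x):=\log\max\{\rho(T)\Phi(Te^x),\,R^{-C_Tk}\psi_T\}.
  \]
  By \eqref{eq:yT} we have $\log Y_T(Te^x)\le\Psi_T(x)+O(kL)$ on $[-L,0]$, so only a lower bound for $Y_T$ is needed.

  Where the first entry attains the maximum, use \eqref{eq:peel} and Lemma~\ref{le:cartan} for $G$. If $[m,m+1]$ meets this region, then
  the slope of $\log\Phi(Te^x)$ equals $\Psi_T'$ at $m+2$ and is at least $\Psi_T'$ at $m-1$, so the error has the required form.

  The rest of $[T/R,T]$, if nonempty, is an initial interval, with right end $t_*$ say. If $\psi_T\ne\|u_T\|_T$, apply \eqref{eq:logint} to the
  sum that attains $\psi_T$. Otherwise, \eqref{eq:tail} gives $|u_T|\ge R^{-3k}\psi_T$ on $[0,T]$ outside a set $E$ with $|E|\ll T/R^3$, while
  \eqref{eq:yT} gives $|y_T|\le\frac12R^{-3k}\psi_T$ on $[0,t_*]$. Hence $|y|\ge\frac12R^{-3k}\psi_T$ on the nonempty set $[0,t_*]\setminus E$.
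  In particular $\|y\|_T$ has this lower bound, and by \eqref{eq:logint} for $y$ the set $E$ contributes only $O(kL+hL/R^2)$. This proves the claim.

  By Lemmas~\ref{le:sums}(b) and~\ref{le:index}, we now have
  \begin{equation}\label{eq:two}
    \ind_aY_a\le D+O(k),\qquad\ind_bY_b\ge\Psi_b'(-L)-O(k),\qquad\text{where }D:=\Psi_a'(0).
  \end{equation}

  \emph{Step 4.} Fix $C_a$. If $D<3k$ we are done, so let $D\ge3k$, and write $b'=b/R$. Then $\psi_a\le R^{O(k)}\rho(a)\Phi(a)$, and $\log\Phi(e^x)$
  has slope at least $D$ for $e^x\ge a$. Thus $\Phi(t)\le(t/b')^{3k}\Phi(b')$ on $[a,b']$.
  Choose $a=t_0<\dots<t_N=b'$ with consecutive ratios in $[2,4]$, and put $t_{N+1}=b$.
  For $0\le j\le N$ the sum $d_j=y_{t_j}-y_{t_{j+1}}$ has its exponents in $Q_{t_j}$, and \eqref{eq:yT} gives
  \[
    \|d_j\|_{t_j}\le R^{O(k)}(t_j/b')^{3k}\rho(b)\Phi(b').
  \]
  By Lemma~\ref{le:sums}(d), with $t=t_j/R^2$ and $T=b$,
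  \[
    \|d_j^\flat\|_b\le R^{O(k)}(t_j/b')^{k}\rho(b)\Phi(b').
  \]
  The same two bounds, with $j=0$, hold for $u_a,w_1,\dots,w_m$ in place of $d_j$. Since $y_b^\flat=y_b$, we have $u_b=u_a^\flat+\sum_jd_j^\flat$.
  Summing the geometric series, we obtain $\psi_b\le R^{O(k)}\rho(b)\Phi(b')$. So if $C_b$ is large enough, the first entry in $\Psi_b$
  attains the maximum for all $x\ge-L$. Then $\Psi_b'(-L)\ge D$, and \eqref{eq:two} completes the proof.
\end{proof}

\section{Averages over a Torus}\label{se:torus}

Dobrowolski and Smyth~\cite{DS} showed that the logarithmic Mahler measure of a polynomial with $h$ terms is within $O(h)$ of the logarithm of its
largest coefficient; see also~\cite{AV}. The underlying idea is to remove terms by differentiation. When the terms are spread over many dimensions,
many of them can be removed at once. We write $\ee(v)=(e^{2\pi\mathrm iv_j})_j$.

\begin{lemma}\label{le:mahler}
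  Let $X\subset\mathbb Z^d$ have at most $h$ elements, let $k\ge1$, and suppose that any $s\ge2$ of them span an affine space of dimension at least $s/(4k)$.
  If the numbers $a_\chi\in\mathbb C$ are not all zero, then
  \[
    \int_{|z_1|=\dots=|z_d|=1}\log\Bigl|\sum_{\chi\in X}a_\chi z^\chi\Bigr|\dd z=\log\max_\chi|a_\chi|+O(k\log h).
  \]
\end{lemma}
\begin{proof}
  The upper bound is trivial. Translate $X$ so that $|a_0|$ is maximal, and suppose that $s\ge1$ nonconstant terms are present.
  The polyhedron defined by $|\langle\chi,v\rangle|\le1$ for these terms has a rational point $v$ in a minimal face, where at least $s/(4k)$ of the constraints
  are equalities. Replacing $v$ by $-v$ if necessary, we have $\langle\chi,v\rangle=1$ for at least $s/(8k)$ terms.
  Let $N$ be a common denominator of $v$. For fixed $z$, consider the polynomial
  \[
    P(\zeta)=\sum a_\chi z^\chi\zeta^{N(1-\langle\chi,v\rangle)}
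  \]
  of degree at most $2N$. Mahler's inequality~\cite{Mah} says that the mean of $\log|P'|$ on $|\zeta|=1$ exceeds that of $\log|P|$ by at most $\log\deg P$.
  Integrating over $z$, we see that replacing each $a_\chi$ by $(1-\langle\chi,v\rangle)a_\chi$ increases our integral by at most $\log2$.
  This operation keeps $a_0$ and leaves at most $s(1-1/(8k))$ other terms. After $O(k\log h)$ repetitions only $a_0$ remains.
\end{proof}

From now on fix a real sum
\[
  f(t)=\sum_{j=1}^hc_je^{\lambda_jt},\qquad\lambda_j=\sigma_j+2\pi\mathrm i\theta_j ,
\]
with distinct $\lambda_j$ and nonzero $c_j$. We call a real number $q>0$ a \emph{return time} if there is $p(q)\in\mathbb Z^h$ with
$|q\theta-p(q)|_\infty\le R^{-5}$. Let $W(x)\subseteq\mathbb R^h$ be the span of the vectors $p(q)$ with $q\le x$. This rational subspace increases with $x$,
and $H(x):=\ee(W(x))$ is a torus. For a nonempty set $S$ of indices that is closed under conjugation of the $\lambda_j$, put $\sigma_S=\min_{j\in S}\sigma_j$ and
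\[
  y_{S,z}(t):=\sum_{j\in S}c_jz_je^{(\lambda_j-\sigma_S)t},\qquad y_S:=y_{S,(1,\dots,1)} .
\]
Conjugate exponents have opposite entries in $p(q)$, so $y_{S,z}$ is real for $z\in H(x)$.
The following lemma takes the place of the Kronecker--Weyl theorem in~\cite{BG}. As in Davenport's method for counting lattice points~\cite{Dav}, we
replace sums by integrals in one direction at a time.

\begin{lemma}\label{le:torus}
  Let $N>0$.
  \begin{enumerate}
  \item[(a)] If $x\ge RN$, then $A_{y_S}(x)=\int_{H(N)}A_{y_{S,z}}(x)\dd z+O(h^3/R)$.
  \item[(b)] If $T\ge R^2N$ and $\sigma_j-\sigma_S\le1/T$ for $j\in S$, then
  \[\ind_Ty_S=\int_{H(N)}\ind_Ty_{S,z}\dd z+O(1).\]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $x\ge RN$, and let $U$ be either $(0,\infty)$ or $\{u:|u|>c\}$ with $c>0$. Fix $z\in H(N)$ and a return time $q\le N$, with $p=p(q)$. For $t_0\in[0,q)$, the function
  \[
    Y(\xi):=y_{S,\,z\ee(-\xi p)}(t_0+q\xi)
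  \]
  is a real exponential sum whose exponents have imaginary parts $O(R^{-5})$, and $Y(n)=y_{S,z}(t_0+qn)$ for $n\in\mathbb Z$.
  By Lemma~\ref{le:sums}(a), the set of $\xi$ with $t_0+q\xi\in[0,x]$ and $Y(\xi)\in U$ consists of $O(h(1+R^{-5}x/q))$ intervals.
  Its measure and its number of integer points differ by at most this amount. Integration over $t_0$ gives
  \[
    |\{t\in[0,x]:y_{S,z}(t)\in U\}|=\int_0^1|\{t\in[0,x]:y_{S,\,z\ee(\xi p)}(t)\in U\}|\dd\xi+O(hx/R).
  \]
  Apply this successively to at most $h$ vectors $p(q)$ that form a basis of $W(N)$. The product of the corresponding circles maps onto $H(N)$ and carries Haar
  measure to Haar measure. This proves (a).

  For (b) let $x\in[T/R,T]$, and take $t\in[0,x]$ and $z\in H(N)$ uniformly at random. We have just seen that the distribution functions of
  $\log|y_S(t)|$ and $\log|y_{S,z}(t)|$ differ by $O(\epsilon)$, where $\epsilon=h^3/R$. Each of the two variables falls more than $s$ below its maximum with probability
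  $O(e^{-s/(2h)})$. For the first this is \eqref{eq:tail}. For the second, fix the $t$ at which the maximum is attained and apply \eqref{eq:tail} along longer and
  longer segments of a dense one-parameter subgroup of $H(N)$. By equidistribution, $\log\|y_{S,z}\|_x$ is within $s/2$ of the maximum except with probability
  $O(e^{-s/(2h)})$, and then \eqref{eq:tail} applies to $y_{S,z}$. It follows that the two maxima differ by $O(h)$, and the two expectations by
  $O(h\epsilon\log(1/\epsilon))=O(1)$. In other words,
  \[
    \int_0^x\Bigl(\log|y_S(t)|-\int_{H(N)}\log|y_{S,z}(t)|\dd z\Bigr)\dd t=O(x),\qquad T/R\le x\le T .
  \]
  Integration by parts against $\omega'(\log(t/T))/t$ gives (b).
\end{proof}

Observe that the lemma imposes no upper bound on $x/N$ or $T/N$. We may therefore keep using a torus after $H(\cdot)$ has grown beyond it.

\section{The Variation of the Positive Proportion}\label{se:proof}

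In this section we prove Theorem~\ref{thm:cont}. We first discard a short set of times, then reduce the theorem to a count of zeros, and finally carry out that count.

A \emph{gap} is an interval $\Gamma$ between two consecutive distinct values of the $\sigma_j$. The following times are called \emph{critical}:
$x_0$ and $x_J$; the points where $W(\cdot)$ jumps; the numbers $1/|\Gamma|$; and the powers $R^m$, $m\in\mathbb Z$, for which $[R^m/2,R^{m+1}]$ contains no return time.

\begin{lemma}\label{le:critical}
  There are $O(h)$ critical times.
\end{lemma}
\begin{proof}
  Only the last kind needs an argument. Given $n$ such powers, form all their linear combinations $q$ with integer coefficients in $[0,\sqrt R]$.
  If $R^{n/2}>\lceil R^5\rceil^h$, then two of the points $q\theta\bmod\mathbb Z^h$ lie in a common cube of side $R^{-5}$. The positive difference of the two combinations is a return time.
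  It lies in $[R^m/2,R^{m+1}]$, where $R^m$ is the largest power whose coefficients differ. This contradiction shows that $n\ll h$.
\end{proof}

Call $x\in[x_0,x_J]$ \emph{regular} if $(x/R^5,R^5x)$ contains no critical time. Then $W(\cdot)$ is constant on $[x/R^4,R^4x]$, and
there is a return time $q\in[x,R^3x]$. Taking $\mu=p(q)/q$, we obtain a vector with
\begin{equation}\label{eq:mu}
  \mu\in W(x),\qquad|\theta-\mu|_\infty\le R^{-5}/x .
\end{equation}
Moreover, each gap has length at most $R^{-5}/x$ or at least $R^5/x$. The long gaps divide $\{1,\dots,h\}$ into the \emph{clusters} at time $x$. Within a cluster
the $\sigma_j$ differ by at most $R^{-4}/x$. Clusters are closed under conjugation, and they can only split as $x$ grows. We measure the size of a cluster $S$ by
\[
  m_S(x):=\sigma_Sx+\log\|y_S\|_x .
\]
For a gap $\Gamma$ that is long at time $x$, let $d_\Gamma(x)$ be the largest size of a cluster above $\Gamma$ minus the largest size of a cluster below $\Gamma$.

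\begin{lemma}\label{le:gap}
  For each gap $\Gamma$ there is $x_\Gamma>0$ such that $|d_\Gamma(x)|\ge R$ for all regular $x\notin[x_\Gamma,2x_\Gamma]$ at which $\Gamma$ is long.
\end{lemma}
\begin{proof}
  Let $\Gamma=(\sigma^-,\sigma^+)$ be long at the regular time $x$, and let $x'\ge2x$ be regular. Let $S$ be a cluster at time $x$, and let $S'$ run through the clusters at
  time $x'$ inside $S$. If $S$ is above $\Gamma$, the triangle inequality shows that some $S'$ has
  \[
    m_{S'}(x')\ge m_S(x)+\sigma^+(x'-x)-\log(eh).
  \]
  If $S$ is below $\Gamma$, then Lemma~\ref{le:sums}(d), applied to $e^{(\sigma_S-\sigma_{S'})t}y_S$, shows that every $S'$ has
  \[
    m_{S'}(x')\le m_S(x)+\sigma^-(x'-x)+1+2h\log(Chx'/x).
  \]
  As $|\Gamma|(x'-x)\ge R^5x'/(2x)$, we get $d_\Gamma(x')\ge d_\Gamma(x)+2R$. So any two times with $|d_\Gamma|<R$ have ratio less than $2$.
\end{proof}

Call $x\in[x_0,x_J]$ \emph{good} if $(x/R^8,R^8x)$ contains neither a critical time nor any $x_\Gamma$. The good times form $O(h)$ closed intervals. The rest of $[x_0,x_J]$
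has measure $O(hL)$ with respect to $\mathrm dx/x$. Since $|xA_f'(x)|\le1$ almost everywhere, the total variation of $A_f$ on that rest is $O(hL)$.

The components of the regular set that contain a good time are called \emph{stages}, and are numbered $1,\dots,n$ from left to right.
Different stages are at least a factor $R^{10}$ apart, and good times are at least a factor $R^3$ from the ends of their stage.
Stage $i$ has a fixed subspace $W_i$, torus $H_i$ and set of clusters $\mathcal S_i$. Let $r_i(P)$ be the dimension of the projection of $W_i$ to the coordinates in $P$.

A \emph{run} $\ell$ consists of a set $S$ and a maximal block of consecutive stages in which $S$ is a cluster and $r_i(S)$ is constant.
Fewer than $2h$ sets occur as clusters. Moreover, $r_i$ is subadditive and increases with $i$, so $\sum_{S\in\mathcal S_i}r_i(S)\le h$ increases as well, by at least one for each
run that ends without a splitting before stage $n$. Hence there are at most $3h$ runs.

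Let $x_\ell^-$ and $x_\ell^+$ be the first and last times of $\ell$. Put $H_\ell=H(x_\ell^+)$, take $\mu$ as in \eqref{eq:mu} for $x=x_\ell^+$, and define
\[
  F_{\ell,z}(t):=y_{S,\,z\ee(-t\mu)}(t),\qquad z\in H_\ell .
\]
This is a real exponential sum of length at most $|S|$, with exponents of modulus at most $R^{-3}/x_\ell^+$. It is nonzero for almost all $z$, because at a fixed $t$ with
$y_S(t)\ne0$ it is a nonzero trigonometric polynomial in $z$.
All tori $H_i$ of the run have the same projection to the coordinates in $S$. By the invariance of Haar measure at each fixed $t$, and Fubini's theorem,
Lemma~\ref{le:torus} with $N=x/R^2$ therefore gives
\begin{equation}\label{eq:model}
  \begin{aligned}
    A_{y_S}(x)&=\int_{H_\ell}A_{F_{\ell,z}}(x)\dd z+O(h^3/R),\\
    \ind_xy_S&=\int_{H_\ell}\ind_xF_{\ell,z}\dd z+O(1)
  \end{aligned}
\end{equation}
for all $x$ in the stages of $\ell$. Let $Z_\ell$ be the mean over $z$ of the number of zeros of $F_{\ell,z}$ in $[Rx_\ell^-,x_\ell^+/R^2]$.

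\begin{proposition}\label{pr:zeros}
  We have $\sum_\ell Z_\ell\ll h\log h$.
\end{proposition}

Before proving this, let us see that it suffices.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
  Let $I=[x',x'']$ be a component of the good set. Any two clusters are separated by a long gap. By Lemma~\ref{le:gap} and continuity, there is thus one cluster $S$ whose size
  exceeds that of all others by at least $R$ throughout $[x'/R,x'']$. For $x\in I$ and $t\in[x/R,x]$ it follows that
  \[
    |e^{-\sigma_St}f(t)-y_S(t)|\le he^{-R}\|y_S\|_x .
  \]
  Hence $A_f(x)=A_{y_S}(x)+O(1/R)$ by \eqref{eq:tail}. If $\ell$ is the run of $S$ that contains $I$, then \eqref{eq:model} shows that $A_f$ is within $O(h^3/R)$ of
  $\int A_{F_{\ell,z}}\dd z$ on $I$. Now $A_F$ takes values in $[0,1]$ and is monotone between consecutive zeros of $F$. So its variation on $I$ exceeds the number of zeros of $F$ in $I$
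  by at most one.

  Insert the $O(h)$ endpoints of the intervals $I$ among the $x_j$. This does not decrease the sum to be estimated, and leaves $O(J)$ terms. We obtain
  \[
    \sum_{j=1}^J|A_f(x_j)-A_f(x_{j-1})|\ll hL+Jh^3/R+h+\sum_\ell Z_\ell\ll h\log J.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:zeros}]
  For a run $\ell$ with cluster $S$, put $D_\ell^\pm=\ind_{x_\ell^\pm}y_S$. Let $\varphi_z(s)=\log M(F_{\ell,z},e^s)$.
  By Lemmas~\ref{le:sums}(b), \ref{le:cartan} and~\ref{le:index},
  \[
    \varphi_z'(\log(x/R))-O(1)\le\ind_xF_{\ell,z}\le\varphi_z'(\log x)+O(1),\qquad x\le x_\ell^+,
  \]
  and the slopes here lie between $0$ and $O(|S|)$. By Lemma~\ref{le:cartan}, the number of zeros counted in $Z_\ell$ is
  $\ll\varphi_z'(\log(x_\ell^+/R))-\varphi_z'(\log x_\ell^-)$. Together with \eqref{eq:model} this gives
  \begin{equation}\label{eq:run}
    Z_\ell\le C(D_\ell^+-D_\ell^-)+O(1),\qquad D_\ell^-\ge-O(1),\qquad D_\ell^+\le O(|S|).
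  \end{equation}

  Suppose that $\ell$ ends with stage $i<n$. Choose a largest $S'\in\mathcal S_{i+1}$ inside $S$. A run $\ell'$ with cluster $S'$ begins at stage $i+1$, and the map
  $\ell\mapsto\ell'$ is injective. To compare the two runs we borrow the function
  \[
    \kappa_{i,K}(S):=\min_{P\subseteq S}\bigl(K\,r_i(P)+|S\setminus P|\bigr)\in[0,|S|]
  \]
  from the matroid union theorem of Edmonds and Nash-Williams (see~\cite{Oxl}); the theorem itself is not needed. Let $K=K_\ell$ be the least of the numbers $1,2,4,\dots$ with
  \begin{equation}\label{eq:K}
    \kappa_{i+1,K}(S')-\kappa_{i,K}(S')<K,
  \end{equation}
  and put $k=k_\ell=K+|S\setminus S'|$. Note that $K\le2h$ and $k\le3h$. We will show that
  \begin{equation}\label{eq:claims}
    \sum_\ell k_\ell\ll h\log h\qquad\text{and}\qquad D_\ell^+\le D_{\ell'}^-+O(k_\ell).
  \end{equation}
  The runs that reach stage $n$ have disjoint clusters, so \eqref{eq:run} and \eqref{eq:claims} imply the proposition by telescoping.

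  \emph{The first claim.} The function $\kappa_{i,K}$ increases with $i$ and is subadditive on disjoint sets. Hence, for fixed $K$,
  \[
    \sum_{i<n}\sum_{S'\in\mathcal S_{i+1}}\bigl(\kappa_{i+1,K}(S')-\kappa_{i,K}(S')\bigr)\le\sum_{S\in\mathcal S_n}\kappa_{n,K}(S)\le h .
  \]
  A run with $K_\ell=2K$ accounts for a term of size at least $K$, so there are at most $h/K$ such runs. Summing over $K$ and adding the runs with $K_\ell=1$, we get
  $\sum K_\ell\ll h\log h$. Each element of $S\setminus S'$ passes to a cluster of at most half the size of $S$, so $\sum|S\setminus S'|\le h\log_2h$.

  \emph{The second claim.} Let $P\subseteq S'$ attain the minimum in $\kappa_{i+1,K}(S')$. By \eqref{eq:K} we have $r_i(P)=r_{i+1}(P)$. Testing $\kappa_{i,K}(S')$ with
  $P\cup Q$ and using \eqref{eq:K} again, we find $|Q|<K(1+r_i(P\cup Q)-r_i(P))$ for $Q\subseteq S'\setminus P$. Consequently
  \begin{equation}\label{eq:sparse}
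    |Q|\le k\bigl(1+r_i(P\cup Q)-r_i(P)\bigr),\qquad Q\subseteq S\setminus P.
  \end{equation}
  Consider the subtorus $H^\circ=\ee(\{v\in W_i:v_j=0\text{ for }j\in P\})$. The characters $z_j$, $j\in Q$, of $H^\circ$ have rank $r_i(P\cup Q)-r_i(P)$.
  Divide $S$ into classes according to the restriction of $z_j$ to $H^\circ$. By \eqref{eq:sparse}, the class of the trivial character consists of $P$ and at most $k$ further
  elements, and every other class has at most $2k$ elements. Also, if $s\ge2$ distinct characters span an affine space of dimension $d$, then $d\ge1$ and $s\le1+k(d+2)\le4kd$.
  So Lemma~\ref{le:mahler} applies on $H^\circ$.

  Put $a=x_\ell^+$ and $b=x_{\ell'}^-$. The spaces $W_i$ and $W_{i+1}$ have the same projection to the coordinates in $P$. By \eqref{eq:mu} at time $b$, there is therefore
  $\nu\in W_i$ with $|\theta_j-\nu_j|\le R^{-5}/b$ for $j\in P$. For $z\in H_i$ define
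  \[
    Y_{a,z}(t):=\max_{E}\Bigl|\sum_{j\in E}c_jz_je^{\alpha_jt}\Bigr|,\qquad\alpha_j:=\lambda_j-\sigma_{S'}-2\pi\mathrm i\nu_j,
  \]
  where $E$ runs through the classes. Define $Y_{b,z}$ in the same way with $E\cap S'$ in place of $E$.
  We have $|\alpha_j|\le1/b$ on $P$, $|\re\alpha_j|\le1/a$ on $S$, $|\re\alpha_j|\le1/b$ on $S'$, and $|\re\alpha_j|\ge R^5/b$ on $S\setminus S'$.
  Hence Proposition~\ref{pr:loss} applies, with $2k$ in place of $k$ and with $g$ the sum over $P$. For almost all $z$ it yields
  \begin{equation}\label{eq:pointwise}
    \ind_aY_{a,z}\le\ind_bY_{b,z}+O(k).
  \end{equation}
  For fixed $t$, Haar measure on $H_i$ is invariant under $z\mapsto zz^\circ\ee(-t\nu)$ with $z^\circ\in H^\circ$. Averaging over $z^\circ$ with Lemma~\ref{le:mahler}, we obtain
  \begin{align*}
    \int_{H_i}\log|y_{S,z}(t)|\dd z&=\int_{H_i}\log Y_{a,z}(t)\dd z+O(k\log h)&&\text{for almost all }t\in[0,a],\\
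    \int_{H_i}\log|y_{S',z}(t)|\dd z&=\int_{H_i}\log Y_{b,z}(t)\dd z+O(k\log h)&&\text{for almost all }t\in[0,b].
  \end{align*}
  In the first line we also used $|\sigma_S-\sigma_{S'}|\le1/a$. Now apply Lemma~\ref{le:torus}(b) with the same torus $H_i=H(a/R^2)$ both to $S$ at time $a$ and to $S'$ at time $b$.
  Since $\int|\omega'|\ll1/L$ and $\log h\le L$, we get
  \[
    D_\ell^+=\int_{H_i}\ind_aY_{a,z}\dd z+O(k),\qquad D_{\ell'}^-=\int_{H_i}\ind_bY_{b,z}\dd z+O(k).
  \]
  Integrating \eqref{eq:pointwise} proves the second claim.
\end{proof}

\section{The Sharpness of the Bound}\label{se:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Let $1\le m\le h/2$ and $B\ge2$ be integers. Choose $b_1,\dots,b_m$ with $b_{i+1}-b_i=2B^{i+1}-\frac12$, and put
  \[
    f_n:=\sum_{i=1}^m\Lambda^{in-b_i}\sin\frac{\pi(n+\frac12)}{B^i}.
  \]
  This sequence has order at most $2m$, and none of the sines vanishes. If $\Lambda$ is large, then $f_n$ has the sign of the $i$-th summand for $2B^i\le n<2B^{i+1}$,
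  and the sign of the first summand for $n<2B$. For $1\le i\le m$ and $2\le k\le2B$ we therefore have
  \[
    \delta_f(kB^i)=\begin{cases}\frac12&k\text{ even},\\ \frac12+\frac1{2k}&k\text{ odd}.\end{cases}
  \]
  These points give variation $\gg m\log B$ in $2m(B-1)$ steps. The first assertion follows with $m=\lfloor\min(h,J)/2\rfloor$ and $B=1+\lfloor J/(2m)\rfloor$.

  For the second, take $m=\lfloor h/2\rfloor$ and $B=\lceil1/\varepsilon\rceil$. For odd $k\ge3$, the function $\delta_f$ rises by $1/(2k)$ on $[(k-1)B^i,kB^i]$, in steps of size at most
  $\varepsilon$. This gives at least $\lfloor1/(4k\varepsilon)\rfloor$ fluctuations of size $\varepsilon$. Now sum over $i$ and over the odd $k\in[3,1/(4\varepsilon)]$.
\end{proof}

\section{Ordered Fields and Semialgebraic Sets}\label{se:fields}

The Skolem--Mahler--Lech theorem is valid over every field of characteristic zero. Since \eqref{eq:main} involves only finitely many signs at a time,
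the density theorem now extends to every field in which it can be stated.

\begin{corollary}
  Theorem~\ref{thm:main} holds, with the same constant, for recurrence sequences over any ordered field, archimedean or not. In particular, their positivity sets have a density.
\end{corollary}
\begin{proof}
  The signs of $f_0,\dots,f_{x_J}$ are prescribed by finitely many polynomial equations and inequalities, with integer coefficients, in the recurrence coefficients and
  the initial values. This system has a solution in the real closure of the field. By Tarski's transfer principle it has one in $\mathbb R$.
\end{proof}

\begin{corollary}
  For each semialgebraic set $X\subseteq\mathbb R^d$ there is a constant $C_X$ with the following property. For every real $d\times d$ matrix $\mathbf M$ and every $v\in\mathbb R^d$,
  the variation of $x^{-1}\sharp\{0\le n<x:\mathbf M^nv\in X\}$ along any $x_0\le\dots\le x_J$ is at most $C_X\log(J+1)$.
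\end{corollary}
\begin{proof}
  The indicator function of $X$ is a polynomial in the signs of finitely many polynomials. As the sign is multiplicative, it is a fixed linear combination of indicators of sets $\{P>0\}$.
  Each sequence $P(\mathbf M^nv)$ has order at most $\binom{d+\deg P}{d}$.
\end{proof}

\section{Conclusion}

The supremum of the sum in \eqref{eq:main} lies between $c\,h\log(1+J/h)$ and $\min\{J,\,Ch\log(J+1)\}$. These bounds agree up to a constant factor for $J\ll h$ and for
$J\ge h^{1+a}$ with fixed $a>0$. In between they differ by a factor $O(\log h)$, and we have not determined the true order there. For instance, we do not know whether the number of
fluctuations of size $1/12$ is always $O(h)$; our results place its maximum between constant multiples of $h$ and $h\log h$.

\end{document}
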